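\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\Gfr}{\mathfrak G}
\newcommand{\gfr}{\mathfrak g}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
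\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\begin{document}

\title[Non-split Bruhat-Tits group schemes]{Non-split Bruhat-Tits group schemes over higher dimensional base, and finite projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\'Etale descent is the part of Bruhat-Tits theory which passes from split groups to their twisted forms. We prove, in characteristic zero, that it holds over regular local bases of dimension two and {\em fails} in dimension three, in every simple type of rank at least two. For suitable division algebras we classify the maximal BT-models. They correspond to orthogonal arrays, so the existence of a BT-group scheme can be equivalent to the existence of a projective plane, or of a Hadamard matrix, of any given order. In dimension four we give a group with normal crossing ramification which has no smooth parahoric model at all.
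\end{abstract}
\maketitle

\small
\tableofcontents
\normalsize

\section{Introduction}\label{intro}

Let $G$ be a split connected reductive group with maximal torus $T$, root system $\Phi$, Weyl group $W$ and apartment $\cA_T:=\Hom(\mathbb G_m,T)\otimes\mathbb R$. Over a henselian discrete valuation ring $\cO$ with uniformizer $z$, Bruhat and Tits \cite{bt2} build integral models in two stages. The first stage concerns split and quasi-split groups. To a concave function $f\colon\Phi\cup\{0\}\to\mathbb R$ with $f(0)=0$ it attaches a smooth model $\Gfr_f$ of $G$, which contains $T$ and has root groups $U_r(z^{\lceil f(r)\rceil}\cO)$. The functions $r\mapsto -r(\theta)$, for $\theta\in\cA_T$, give the parahoric group schemes $\Gfr_\theta$. The second stage is {\em \'etale descent}, which includes the following.

\begin{thm}[{\cite[\S 5.1, \S 5.2]{bt2}}]\label{classical}
Every form of $G$ over $\Frac(\cO)$ which splits over an unramified extension has a smooth $\cO$-model which becomes isomorphic to some $\Gfr_\theta$ over the strict henselization of $\cO$.
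\end{thm}

A theory over bases of higher dimension was proposed in \cite[\S 3.9.4]{bt2}. Such group schemes were constructed over two-dimensional bases by Pappas-Zhu \cite{pz} and Louren\c{c}o \cite{lo}. In arbitrary dimension, Balaji and Pandey \cite{bp,bp2} take up the first stage: for {\em split} $G$ they construct smooth group schemes which interpolate given $\Gfr_{f_i}$ along the branches of a normal crossing divisor. On the non-split side, Gille \cite{gi} studies loop group schemes on the complement of such a divisor, and Chan-Ingalls \cite{ci} construct maximal orders with toric ramification. In these two works the twisting has a special shape from the outset.

The question we address is whether the second stage survives, that is, whether the theory extends to {\em arbitrary} \'etale forms. To make it precise we fix some notation.

All rings are $\CC$-algebras. Let $R$ be a regular local ring with fraction field $K$, let $t_1,\dots,t_n$ be part of a regular system of parameters, and set
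\begin{equation}
X:=\Spec R,\qquad t:=t_1\cdots t_n,\qquad D_i:=\{t_i=0\},\qquad D:=\textstyle\sum D_i.
\end{equation}
Let $\zeta_i$ and $\zeta_{ij}$ be the generic points of $D_i$ and $D_i\cap D_j$. The henselization and the strict henselization are $R^h$ and $R^{sh}$, with fraction fields $K^h$ and $K^{sh}$.

\begin{defi}\label{model}
Let $H$ be a $K$-form of $G$. A {\bf BT-model} of $H$ is a smooth separated $X$-group scheme $\Gfr$ of finite type, with generic fibre $H$, such that
\begin{enumerate}
\item there is an isomorphism $\varphi\colon\Gfr\simeq G$ over $R^{sh}[1/t]$,
\item over the completed local ring of $R^{sh}$ at each prime $(t_i)$, $\varphi$ identifies the neutral component of $\Gfr$ with $\Gfr_{f_i}$, for some concave $f_i$ with $f_i(0)=0$.
\end{enumerate}
We call $H$ {\bf admissible} if it splits over $K^{sh}$ and extends to a reductive group scheme on $X-D$.
\end{defi}

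Any group scheme which is \'etale locally one of those of \cite{bp,bp2} is a BT-model. We ask for neither affineness nor connectedness of the fibres, and the $f_i$ are free. Admissibility is plainly necessary for the existence of a BT-model. The analogue of Theorem \ref{classical} would say that it is sufficient. Our first theorem determines the dimensions in which this is true.

\begin{thm}\label{mt}
Let $G$ be semisimple, and either adjoint or simply connected.
\begin{enumerate}
\item[a)] If $\dim X\le 2$, every admissible form of $G$ has a BT-model.
\item[b)] Let $G$ be simple of rank at least two. There are a regular local ring $R$ of dimension $n=3$ and an admissible form $H$ of $G$, split already over $K^h$, which has {\em no} BT-model. In type $A_{N-1}$, $N\ge3$, one may take $H$ to be $\PGL_1(A)$ or $\SL_1(A)$ for a division algebra $A$ of degree $N$.
\end{enumerate}
\end{thm}

One may still hope to repair \'etale descent by some tractable extra condition. The next theorem shows what any exact condition has to contain. Recall that an {\em orthogonal array} of strength two, with $n$ columns, $m$ symbols and index $r$, is a list of $rm^2$ rows in $(\ZZ/m)^n$ such that any two columns display every pair of symbols exactly $r$ times. We disregard the order of the rows and denote the set of these arrays by $\mathrm{OA}_r(n,m)$. The group $(\ZZ/m)^n$ acts on it by translation.

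Call an $R$-order in a central simple $K$-algebra a {\em BT-order} if over $R^{sh}$ it is isomorphic to an order $\bigoplus_{k,l}\mu_{kl}R^{sh}e_{kl}$ in a matrix algebra, where the $e_{kl}$ are the matrix units and the $\mu_{kl}$ are Laurent monomials in the $t_i$. These are exactly the Lie algebras of the BT-models of the unit group (\S\ref{btorders}).

\begin{thm}\label{arrays}
Let $m\ge2$ and $n\ge3$. There are a regular local ring $R$ of dimension $n$ and a central division $K$-algebra $A$ of degree $m^2$ with the following property. For every $r\ge1$ the group $\GL_r(A)$ is admissible, and there is a bijection
\begin{equation*}
\{\text{maximal BT-orders in }M_r(A)\}/\text{conjugation}\ \longleftrightarrow\ \mathrm{OA}_r(n,m)/\text{translation}.
\end{equation*}
Moreover $\GL_r(A)$ has a BT-model if and only if $\mathrm{OA}_r(n,m)\ne\emptyset$.
\end{thm}

The standard dictionary for orthogonal arrays \cite[Chapters 7, 8]{hss} now gives:

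\begin{Cor}\label{planes}
Let $A$ be as in Theorem \ref{arrays}.
\begin{enumerate}
\item $\GL_1(A)$ has a BT-model if and only if there are $n-2$ mutually orthogonal Latin squares of order $m$.
\item For $n=m+1$, it has one if and only if there is a projective plane of order $m$.
\item For $m=2$ and $n=4r-1$, $\GL_r(A)$ has one if and only if there is a Hadamard matrix of order $4r$.
\end{enumerate}
\end{Cor}

Finally, one could give up the local structure in Definition \ref{model} and ask only for smoothness. This does not save the theory either.

\begin{thm}\label{nosmooth}
There are a regular local ring $R$ of dimension $n=4$ and a central division $K$-algebra $A$ of degree $5$, with $\GL_1(A)$ admissible, such that no smooth $X$-model of $\GL_1(A)$ is reductive on $X-D$ and parahoric at the $\zeta_i$.
\end{thm}

The rings in these examples are local rings of smooth complex varieties, so neither wild ramification nor imperfect residue fields play any part.

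The mechanism is as follows. Two points of a building always lie in a common apartment, but three need not. For a split group this does no harm, because the parahorics along the $D_i$ can be chosen in one apartment. If $H$ is anisotropic along $D$ there is no choice, and the relative positions along the $D_i\cap D_j$ yield invariants of the $K$-group $H$ alone. A BT-model must realize all of them in a single apartment (Proposition \ref{linear}). The main construction, Theorem \ref{realize}, shows that they can be prescribed independently of each other.

Part a) of Theorem \ref{mt} is a combination of known ideas, namely two-dimensional purity \cite[\S 6]{cts} and the invariant direct images of Balaji-Seshadri \cite{bs}; compare \cite{gp}. We include it to show that b) is sharp. In type $A$, the configuration behind b) resembles the ``chilly loops'' which Saltman \cite{sa} meets on surfaces. Antieau-Williams \cite{aw1} found topological obstructions to Azumaya orders in unramified algebras. These need a non-local base, whereas ours live on a local ring. Lemma \ref{dilate} is a version of the scaling argument of Tougeron and Elkik \cite{el}. The $K_0$-argument in \S\ref{allarrays} adapts the proof of local purity for $\PGL_N$ (see \cite{aw2}), and the depth computation in \S\ref{lastsection} is modelled on Reisner's criterion \cite{re}.

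We do not settle the case of rank one, nor the case of henselian $R$ of dimension at least three.

\subsubsection{Layout} In \S\ref{dimtwo} we treat dimension two. The obstruction is defined in \S\ref{obstruction}. In \S\ref{construction} we construct forms with prescribed invariants and deduce Theorem \ref{mt} b). Theorems \ref{arrays} and \ref{nosmooth} are proved in \S\ref{orders} and \S\ref{lastsection}. The published results on which the proofs rest are stated in the Appendix.

\section{Proof of Theorem \ref{mt} when $\dim(X)\le2$}\label{dimtwo}

In this section and the next, $G$ is semisimple and either adjoint or simply connected. Thus $\Aut(G)=\Aut(\gfr)$, where $\gfr=\Lie G$. Fix a basis $(e_\alpha)$ of $\gfr$ consisting of $T$-eigenvectors, and write $\alpha(\theta)$ for the value of the weight of $e_\alpha$ at $\theta\in\cA_T$. An automorphism $c$ has the matrix given by $c(e_\beta)=\sum_\alpha c_{\alpha\beta}e_\alpha$. Discrete valuations are trivial on $\CC$ and have value group $\ZZ$.

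\begin{lem}\label{stab}
Let $(L,v)$ be a henselian discretely valued field and let $\theta\in\cA_T$ be a rational point. Then $c\in\Aut(G)(L)$ fixes $\theta$ in the building if and only if
\begin{equation}\label{ineq}
v(c_{\alpha\beta})\ge\beta(\theta)-\alpha(\theta)\quad\text{for all }\alpha,\beta.
\end{equation}
\end{lem}

\begin{proof}
The stabilizer of the origin is the group of integral points of $\Aut(G)$. As $\det c=\pm1$, this settles $\theta=0$. In general, adjoin a root of a uniformizer $z$ so that $z^\theta\in T$ makes sense. The building embeds equivariantly in the building over this extension, and there $\theta$ is the translate of the origin by $z^{-\theta}$. Condition \eqref{ineq} says that $z^\theta cz^{-\theta}$ is integral.
\end{proof}

\subsubsection{Kummer covers}\label{kummer}
For $m\ge1$ put $\xi:=e^{2\pi\sqrt{-1}/m}$ and
\begin{equation}
S:=\Spec\CC[t_1,\dots,t_n],\qquad \wt S:=\Spec\CC[s_1,\dots,s_n],\qquad s_i^m=t_i.
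\end{equation}
The Galois group $\Gamma$ has generators $\gamma_i$, where $\gamma_i$ multiplies $s_i$ by $\xi$ and fixes the other $s_j$. For a scheme or a ring over $S$, a tilde denotes base change to $\wt S$. Thus $\wt R$ is a regular local ring with the same residue field as $R$.

\begin{prop}\label{fromcover}
Let $H$ be admissible, with $X$ of any dimension. Suppose that for some $m$ the group $H_{\wt K}$ extends $\Gamma$-equivariantly to a semisimple group scheme $\Gfr'$ on $\wt X$. Then $H$ has a BT-model.
\end{prop}

\begin{proof}
Let $\Gfr:=(\Res_{\wt X/X}\Gfr')^\Gamma$. It is a smooth affine model of $H$ by Theorem \ref{edix}. To check Definition \ref{model} we may assume $R=R^{sh}$, so that $H$ is split.

Complete the $s_i$ to a regular system of parameters of $\wt R$ by elements of $R$. The lexicographic valuation which they define is $\Gamma$-invariant and has the residue field of $R$. Specialize along it a Borel subgroup of $H$ and all the parabolic subgroups containing it. We find that $\Gamma$ normalizes a Borel subgroup of the closed fibre of $\Gfr'$ and acts trivially on the Dynkin diagram. So, after a conjugation, $\Gamma$ acts on this fibre through a homomorphism $\rho\colon\Gamma\to T_{\rm ad}$.

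The scheme of equivariant isomorphisms from $\Gfr'$ to the constant group $G$, with $\Gamma$ acting through $\rho$, is smooth over $X$ by Theorem \ref{edix}. Its closed fibre is non-empty: the isomorphism just found lifts equivariantly through nilpotent thickenings, as $|\Gamma|$ is invertible. Hence it has an $R$-point.

Write $\rho(\gamma_i)=\lambda_i(\xi)$ with cocharacters $\lambda_i$. Conjugation by $\prod\lambda_i(s_i)$ identifies $\Gfr$ with $G$ over $R[1/t]$. By Lemma \ref{stab}, it identifies the points of $\Gfr$ over the strict henselization at $\zeta_i$ with the stabilizer of $\theta_i:=-\lambda_i/m$. So the neutral component of $\Gfr$ at $\zeta_i$ is $\Gfr_{\theta_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt} a)]
For each $i$, consider the building of $H$ over the strict henselization of $K$ at $\zeta_i$. By Theorem \ref{btfacts} it has a Galois-stable facet. For $m$ divisible enough, the barycentre of this facet becomes hyperspecial when $s_i$ is adjoined. The corresponding Lie lattice is Galois-stable. It therefore descends to a $\Gamma$-stable lattice in $\Lie(H)\otimes\wt K$ over $\wt R_{(s_i)}$, which is a form of $\gfr$. A reductive model of $H$ on $X-D$ gives such a lattice over $\wt R[1/t]$.

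The intersection of all these lattices is a $\Gamma$-stable reflexive $\wt R$-module, and it is free since $\dim\wt R\le2$. After a choice of basis, its bracket is a rational map from $\wt X$ to the affine variety $\GL(\gfr)/\Aut(\gfr)$. This map is defined in codimension one, hence everywhere. We obtain a group scheme $\Gfr'$ as in Proposition \ref{fromcover}.
\end{proof}

\section{An obstruction coming from monomial valuations}\label{obstruction}

For a discrete valuation $v$ of $K$, let $K_v$ be the henselization and $\breve K_v$ its maximal unramified extension, with valuation ring $\breve\cO_v$. For $x$ in the maximal compact subgroup of $T_{\rm ad}(\CC)$, let $\tau(x)$ be the trace of $x$ on $\gfr$. Then
\begin{equation}\label{trace}
\tau(x^{-1})=\tau(x),\qquad\text{and}\qquad\tau(x)=\dim G\iff x=1.
\end{equation}

Let $H$ be a form of $G$ which is split over $\breve K_v$ and anisotropic over $K_v$. By Theorem \ref{btfacts}, $\Gal(\breve K_v/K_v)$ has a {\em unique} fixed point in the building of $H$ over $\breve K_v$. This point is the barycentre of its facet, so it is rational. Choose an isomorphism $H_{\breve K_v}\simeq G$ which carries it to a point $\theta\in\cA_T$, and set
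\begin{equation}\label{tauv}
\tau_v(H):=\tau\big(\exp(2\pi\sqrt{-1}\,\theta)\big).
\end{equation}
By Theorem \ref{btfacts} (2), another choice changes $\theta$ by an automorphism of $\Phi$ and by a coweight. So $\tau_v(H)$ depends only on $H$ and $v$.

For $i\ne j$ and coprime integers $a,b\ge0$, let
\begin{equation}\label{monomial}
v_{ij}^{a,b}
\end{equation}
be the monomial valuation of $\cO_{X,\zeta_{ij}}$ with values $a$ on $t_i$ and $b$ on $t_j$. Its ideal of elements of value $\ge e$ is generated by the $t_i^kt_j^l$ with $ak+bl\ge e$. In particular $v_i:=v_{ij}^{1,0}$ is the $t_i$-adic valuation. We say that $H$ is {\em anisotropic along $D$} if it is anisotropic over $K_v$ for each $v$ of the form \eqref{monomial}.

\begin{prop}\label{linear}
Let $n\ge2$, and let $H$ be anisotropic along $D$. If $H$ has a BT-model, there are $y_1,\dots,y_n$ in the maximal compact subgroup of $T_{\rm ad}(\CC)$ such that
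\begin{equation*}
\tau_v(H)=\tau(y_i^ay_j^b)\qquad\text{for every }v=v_{ij}^{a,b}.
\end{equation*}
\end{prop}

\begin{proof}
Let $\Gfr$ and $\varphi$ be as in Definition \ref{model}. Take for $\breve K_{v_i}$ a strict henselization of $K^{sh}$ at its $t_i$-adic valuation, and identify $H$ with $G$ over it by $\varphi$. The group $\Gfr(\breve\cO_{v_i})$ is bounded and Galois-stable, and it contains $T(\breve\cO_{v_i})$. By Theorem \ref{btfacts}, its set of fixed points lies in $\cA_T$ and contains a Galois-fixed point. So the unique Galois-fixed point is some $\theta_i\in\cA_T$. Automorphisms over $K^{sh}$ act trivially on $\cA_T$, so $\theta_i$ does not depend on the strict henselization chosen. Put $y_i:=\exp(2\pi\sqrt{-1}\,\theta_i)$. The assertion holds when $ab=0$.

Now let $v=v_{ij}^{a,b}$ with $a,b>0$. Let $B\subset\breve\cO_v$ be the strict henselization of $\cO_{X,\zeta_{ij}}$, and fix an $R$-homomorphism $R^{sh}\to B$. The inverse image of $t_iB$ is $t_iR^{sh}$, this being the only prime above $\zeta_i$, and similarly for $j$.

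Any $\gamma\in\Gal(\breve K_v/K_v)$ preserves $B$. Since $\Gfr$ is defined over $R$, we have
\begin{equation*}
c:=\varphi\circ{}^\gamma\varphi^{-1}\in\Aut(G)\big(B[1/t_it_j]\big),
\end{equation*}
and $\gamma$ sends a point $\theta\in\cA_T$ to $c\cdot\theta$. The automorphism $\gamma|_B$ also preserves the $t_i$-adic valuation. So it extends to the strict henselization of $\Frac(B)$ at $t_i$, where it gives an element of $\Gal(\breve K_{v_i}/K_{v_i})$ with the same $c$. Hence $c$ fixes $\theta_i$ in the building for $v_i$. Likewise it fixes $\theta_j$ in the building for $v_j$.

Every $h\in B[1/t_it_j]$ satisfies $v(h)\ge a\,v_i(h)+b\,v_j(h)$. By Lemma \ref{stab},
\begin{equation*}
v(c_{\alpha\beta})\ge\beta(a\theta_i+b\theta_j)-\alpha(a\theta_i+b\theta_j).
\end{equation*}
So $c$ fixes $a\theta_i+b\theta_j$ in the building for $v$. As $\gamma$ was arbitrary, this is the Galois-fixed point.
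\end{proof}

\section{When $\dim(X)\ge3$: forms with prescribed invariants}\label{construction}

In this section $G$ is adjoint, and $G^+$ is either $G$ or $\Aut(G)$. For a $G^+$-torsor $E$ we write $E(G)$ and $E(\gfr)$ for the twisted group and Lie algebra.

\begin{thm}\label{realize}
Let $n\ge3$ and $m\ge2$. For $i\ne j$ let $x_{ij}\in T(\CC)$ satisfy $x_{ij}^m=1$. Assume that
\begin{enumerate}
\item[(i)] for each $i$, the elements $x_{ij}$, $j\neq i$, are conjugate under $W$,
\item[(ii)] each pair $\{x_{ij},x_{ji}\}$ lies in a finite abelian subgroup $F_{ij}\subset G^+(\CC)$ with $\gfr^{F_{ij}}=0$.
\end{enumerate}
Then there are a local ring $R$ of a smooth complex variety, with regular system of parameters $t_1,\dots,t_n$, and a twist $H$ of $G$ by a $G^+$-torsor over $K$, with the following properties. The group $H$ is admissible, split over $K^h$ and anisotropic along $D$, and
\begin{equation}\label{prescribed}
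\tau_v(H)=\tau(x_{ij}^ax_{ji}^b)\qquad\text{for every }v=v_{ij}^{a,b}.
\end{equation}
\end{thm}

The proof takes five steps. We use the notation of \S\ref{kummer}. Let $\eta_{ij}\in S$ be the generic point of $\{t_i=t_j=0\}$. We shall choose a polynomial $g\in\CC[t_1,\dots,t_n]$ which vanishes at no $\eta_{ij}$, and a subscript $g$ will mean that $g$ is inverted. To {\em enlarge} $g$ is to replace it by a multiple which still vanishes at no $\eta_{ij}$.

\subsubsection{Step 1: {\bf A generically trivial torsor with the given positions}}\label{step1}
By (i) there are cocharacters $\lambda_i$ and elements $w_{ij}\in W$ such that $\lambda_{ij}:=w_{ij}\lambda_i$ satisfies $\lambda_{ij}(\xi)=x_{ij}$. Represent $w_{ij}$ by a product $\dot w_{ij}$ of elements of root groups. Fix $M\gg0$.

In the semilocal ring of $S$ at the $\eta_{ij}$, the ideals $(t_i^M,t_j^M)$ are pairwise comaximal. By the Chinese remainder theorem, applied to the coordinates of the root groups, there are points $h_i$ of $G$ over this ring with
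\begin{equation*}
h_i\equiv\dot w_{ij}\mod(t_i^M,t_j^M)\qquad\text{for all }j\ne i.
\end{equation*}
Over $\cO_{S,\eta_{ij}}$, the points $h_i\dot w_{ij}^{-1}$ mod $t_i^M$ and $h_j\dot w_{ji}^{-1}$ mod $t_j^M$ glue to a point modulo $(t_it_j)^M$. This point is the identity at $\eta_{ij}$, so it lies in the big cell. Hence it lifts to an element $k_{ij}=k_{ji}\in G(\cO_{S,\eta_{ij}})$.

Choose an open neighbourhood $U_{ij}$ of $\eta_{ij}$ on which $k_{ij}$ is defined and the $t_l$, $l\ne i,j$, are invertible. Set
\begin{equation}\label{frames}
u_{ij}:=k_{ij}\,\lambda_{ij}(s_i)\,\lambda_{ji}(s_j)\in G\big(\wt U_{ij}[1/t]\big).
\end{equation}
Since $M\gg0$, at the prime $(s_i)$ we have $u_{ij}\in h_i\lambda_i(s_i)G(\cO_{\wt S,(s_i)})$. This coset does not depend on $j$. So each $u_{ij}^{-1}u_{kl}$ is regular in codimension one on $\wt U_{ij}\cap\wt U_{kl}$, and hence is regular there.

Thus the $u_{ij}$ are local frames of a $G$-torsor $E_0$ on $\bigcup\wt U_{ij}$, trivialized outside $t=0$. The $\Gamma$-action of the trivial torsor extends to $E_0$. In the frame $u_{ij}$ it is given by the homomorphism
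\begin{equation}\label{rhoij}
\rho_{ij}\colon\Gamma\to T,\qquad\gamma_i\mapsto x_{ij},\quad\gamma_j\mapsto x_{ji},\quad\gamma_l\mapsto1\ \ (l\ne i,j).
\end{equation}
By prime avoidance, choose $g$ with $S_g\subset\bigcup U_{ij}$. Then
\begin{equation}\label{triple}
g\in(t_i,t_j,t_k)\qquad\text{for all distinct }i,j,k.
\end{equation}
We regard $E_0$ as a $\Gamma$-equivariant $G^+$-torsor on $\wt S_g$.

\subsubsection{Step 2: {\bf The generic twist of $E_0$}}
Put
\begin{equation*}
\mathcal Q:=\Isom_{\rm lin}\big(\gfr,E_0(\gfr)\big)/G^+,\qquad Z:=\big(\Res_{\wt S_g/S_g}\mathcal Q\big)^\Gamma.
\end{equation*}
As $\GL(\gfr)/G^+$ is smooth and affine, so is $Z$ over $S_g$, by Theorem \ref{edix}. The tautological torsor on $\mathcal Q$ gives a $\Gamma$-equivariant $G^+$-torsor $E$ on $\wt Z$. There is a section $\sigma\colon S_g\to Z$ with $\sigma^*E=E_0$.

Fix $i,j$. Let $\wt\eta\in\wt S$ be the point above $\eta_{ij}$. Let $Z_{ij}$ be the connected component of the fibre $\wt Z_{\wt\eta}$ through $\sigma(\wt\eta)$. We claim that
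\begin{equation}\label{aniso}
E(G)\text{ is anisotropic at the generic point of }Z_{ij}.
\end{equation}

Write $F=F_{ij}$, and let $L$ be the centralizer of $\rho_{ij}(\Gamma)$ in $\GL(\gfr)$. It contains $F$, because $F$ is abelian. It is a dense open subset of the vector space $\End_\Gamma(\gfr)$, on which $F$ acts linearly by right multiplication.

In the frame $u_{ij}$, the scheme $\mathcal Q$ is the constant family $\GL(\gfr)/G^+$, with $\Gamma$ acting through $\rho_{ij}$. For $l\in L$ the constant section $lG^+$ is equivariant. So we get a morphism $(L/F)_{\wt\eta}\to Z_{ij}$, and $E$ pulls back to $L\times^FG^+$.

Suppose that \eqref{aniso} fails. As $Z_{ij}$ is regular, Theorem \ref{goingdown} (1) shows that $E(G)$ has a proper parabolic subgroup at every point of $Z_{ij}$. In particular it has one over the generic point of $(L/F)_{\wt\eta}$. This is an $F$-equivariant rational map from $L_{\wt\eta}$ to the projective scheme of proper parabolic subgroups of $G$. Since $F$ fixes $0\in\End_\Gamma(\gfr)$, Theorem \ref{goingdown} (2) gives an $F$-stable proper parabolic subalgebra $\mathfrak p$, over some algebraically closed field. The linear form $y\mapsto\mathrm{tr}(\mathrm{ad}\,y|_{\mathfrak p})$ on $\mathfrak p$ is non-zero and $F$-invariant. Hence $\mathfrak p^F\ne0$, contrary to (ii).

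\subsubsection{Step 3: {\bf Prolongation of $Z$ across $g=0$ by a dilatation}}
Let $Z'\to Z$ be the scheme of equivariant isomorphisms $E_0\simeq E$. It is smooth and affine by Theorem \ref{edix}, and $\sigma$ lifts to it.

\begin{lem}\label{dilate}
After enlarging $g$ and shrinking $Z$ around $\sigma$, there is a smooth affine $S$-scheme $Y$ with $Y_g=Z$ such that
\begin{enumerate}
\item $\sigma$ extends to a section $S\to Y$, and $Y$ is an affine space over $\{g=0\}$,
\item if a $\CC[t_1,\dots,t_n]$-algebra $C$ is henselian along $g$, the image in $Z(C_g)$ of any point of $Y(C)$ lifts to $Z'(C_g)$.
\end{enumerate}
\end{lem}

\begin{proof}
Embed $Z$ in an affine space over $S_g$, with $\sigma$ at the origin. By smoothness, $Z$ is a complete intersection in the semilocal ring at the points $\sigma(\eta_{ij})$, and so on some open set $\{h\ne0\}$ containing them. Enlarge $g$ so that $h(\sigma)$ is a unit, normalize it to be $1$, and add a variable $u$ with the equation $(1+u)h=1$.

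Now $Z$, so shrunk, is cut out by equations whose linear parts are independent at each $\eta_{ij}$. After enlarging $g$ and making a linear change of coordinates, we have coordinates $(y,z)$ in which the equations read
\begin{equation*}
P_k(y,z)=z_k+(\text{terms of degree}\ge2).
\end{equation*}
Argue in the same way with $Z'\to Z$, and set the free variables equal to zero. This gives a subscheme of $Z'$ defined over $Z$ by equations
\begin{equation*}
Q_l(y,z,w)=w_l+(\text{terms of degree}\ge2).
\end{equation*}

For $e\gg0$ the polynomials
\begin{equation*}
P_k':=g^{-e}P_k(g^ey,g^ez),\qquad Q_l':=g^{-e}Q_l(g^ey,g^ez,g^ew)
\end{equation*}
have coefficients in $\CC[t_1,\dots,t_n]$. Modulo $g$ they are $z_k$ and $w_l$. Let $Y$ be defined by the $P_k'$. Multiplication by $g^e$ identifies $Y_g$ with $Z$, and $Y$ is smooth along $g=0$ by the Jacobian criterion. Assertion (1) is clear. Assertion (2) is Hensel's lemma for the system $Q_l'=0$.
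\end{proof}

\subsubsection{Step 4: {\bf The ring $R$ and the group $H$}}\label{step4}
By \eqref{triple}, the fibre $Y_0$ over the origin of $S$ is an affine space. Let $R$ be the local ring of $Y$ at the generic point of $Y_0$. It is regular, with regular system of parameters $t_1,\dots,t_n$.

Let $R'$ be the henselization of $R$ along $g$. It is a regular local ring, ind-\'etale and faithfully flat over $R$, with $R'/g=R/g$ and $R'\subset R^h$. Pull $E$ back to $\wt X_g$. By Lemma \ref{dilate} (2),
\begin{equation}\label{split}
E\simeq E_0\quad\text{over }\wt R'_g,\quad\Gamma\text{-equivariantly}.
\end{equation}

The group $E(G)$ descends to a reductive group scheme over $R[1/tg]$. Let $H$ be its generic fibre. As $E_0$ is equivariantly trivial outside $t=0$, \eqref{split} identifies this group scheme with $G$ over $R'[1/tg]$. By Theorem \ref{gluing} it glues with $G$ over $R'[1/t]$ to a reductive group scheme over $R[1/t]$. Thus $H$ is admissible, and it is split over $K^h$.

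\subsubsection{Step 5: {\bf The invariants of $H$}}
Let $\wt\zeta\in\wt X$ be the point above $\zeta_{ij}$. The scheme $\{s_i=s_j=0\}\subset\wt Y$ is smooth, and $\wt\zeta$ is the generic point of its connected component containing $Y_0$. This component meets the section $\sigma$ at the origin, so it contains $\sigma(\wt\eta)$. Hence $\wt\zeta$ is the generic point of $Z_{ij}$.

Let $v=v_{ij}^{a,b}$. Extend it monomially to $\wt K$, and refine the extension to a monomial valuation of rank two centred at $\wt\zeta$. The latter has residue field $k(\wt\zeta)$, and its henselization contains $K_v$. A proper parabolic subgroup of $H_{K_v}$ would therefore specialize to one of $E(G)$ at $\wt\zeta$. This contradicts \eqref{aniso}. So $H$ is anisotropic along $D$.

Choose an $R$-homomorphism $R'\to\breve\cO_v$. Note that $g$ is a unit in $\breve\cO_v$. Identify $H$ with $G$ over $\breve K_v$ by \eqref{split} and the equivariant frame $k_{ij}$ of $E_0$ outside $t=0$. Each value $c$ of the resulting Galois cocycle is an automorphism of $E_0$ over $\breve\cO_v\otimes_R\wt R$, because $E$ is defined over $\wt R_g$. By \eqref{frames}, the matrix $u^{-1}cu$ is integral, where $u=\lambda_{ij}(s_i)\lambda_{ji}(s_j)$. This is \eqref{ineq} for
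\begin{equation*}
\theta=-(a\lambda_{ij}+b\lambda_{ji})/m.
\end{equation*}
So $\theta$ is the Galois-fixed point, and \eqref{prescribed} follows from \eqref{trace}. This proves Theorem \ref{realize}. \qed

\subsubsection{Completion of the proof of Theorem \ref{mt}}
Suppose we have {\em distinct} $W$-conjugate elements $x,x'\in T(\CC)$, with $x^m=1$, which lie in a finite abelian group $F\subset G^+(\CC)$ with $\gfr^F=0$. Apply Theorem \ref{realize} with $n=3$ and
\begin{equation*}
x_{31}=x',\qquad x_{ij}=x\ \text{ otherwise}.
\end{equation*}
Assume that $H$, or its simply connected cover, has a BT-model, and let $y_1,y_2,y_3$ be as in Proposition \ref{linear}. By \eqref{trace} and \eqref{prescribed}, the valuations $v_{12}^{1,m-1}$, $v_{12}^{1,2m-1}$ and $v_{32}^{1,m-1}$ give
\begin{equation*}
y_1y_2^{m-1}=y_1y_2^{2m-1}=y_3y_2^{m-1}=1.
\end{equation*}
So $y_2^m=1$ and $y_1=y_2=y_3$, whence $y_1y_3^{m-1}=1$. Then $v_{13}^{1,m-1}$ gives $x(x')^{m-1}=1$. This means $x=x'$, a contradiction.

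It remains to find $x$, $x'$ and $F$. Let $G$ be simple of rank at least two. Take $G^+=\Aut(G)$ and $m=2$. Let $F$ be generated by $T[2]$ and a Chevalley involution, which inverts $T$. This group is abelian. No root is divisible by $2$ in the root lattice, so $\gfr^{T[2]}=\Lie T$ and $\gfr^F=0$.

Choose simple roots $\alpha,\beta$ with $s_\alpha\beta=\alpha+\beta$. Choose $x\in T[2]$ with $\alpha(x)=-1$ and $\beta(x)=1$. Then $x':=s_\alpha x$ has $\beta(x')=-1$, so $x'\ne x$.

For $G=G^+=\PGL_N$ with $N\ge3$, take instead $m=N$. Put
\begin{equation}\label{clock}
\delta:=\mathrm{diag}(1,\xi,\dots,\xi^{m-1}),
\end{equation}
and let $F$ be generated by the images of $\delta$ and of the cyclic permutation matrix. These two matrices commute up to a scalar and act irreducibly. So $x=\delta$ and $x'=\delta^{-1}$ will do. Here $H=\PGL_1(A)$, and $A$ is a division algebra because $H$ is anisotropic. \qed

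\begin{rem}
The group $H$ has bad reduction along each $D_i$, since $\tau_{v_i}(H)\ne\dim G$. As $\dim X=3$, no other normal crossing divisor can replace $D$.

The proof of Theorem \ref{mt} a) extends $H$ to a semisimple group scheme on a root stack $[\wt X/\Gamma]$ minus its closed point. By Proposition \ref{fromcover}, the $K$-group $H$ has no such model on all of $[\wt X/\Gamma]$, for any $m$. So the analogue for root stacks of the local purity question of Colliot-Th\'el\`ene and Sansuc \cite[\S 6]{cts} has a negative answer. For finite linearly reductive structure groups the answer is positive; see \cite{me}.
\end{rem}

\section{BT-orders and orthogonal arrays}\label{orders}

\subsubsection{BT-models and BT-orders}\label{btorders}
The unit group scheme of a BT-order is a BT-model, by \cite[\S 3]{bt3}. Conversely, let $\Gfr$ be a BT-model of the unit group of a central simple algebra. The differential of $\varphi$ is an isomorphism of algebras or the negative of an anti-isomorphism. The free module $\Lie\Gfr$ is determined in codimension one, where Definition \ref{model} describes it. Hence $\Lie\Gfr$ is a BT-order.

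Given a BT-order, enlarge it at each $\zeta_i$ to a maximal order, and keep its other localizations in codimension one. The intersection is a maximal order by Theorem \ref{ag}. Over $R^{sh}$ it contains the idempotents $e_{kk}$, so it equals $\bigoplus I_{kl}e_{kl}$. The $I_{kl}$ are reflexive fractional ideals which are trivial outside $D$, so they are monomial.

Thus every BT-order lies in a BT-order which is a maximal order. In particular, the last assertion of Theorem \ref{arrays} follows from the bijection.

\subsubsection{An auxiliary order}\label{aux}
Apply \S\ref{construction} with $G=G^+=\PGL_N$. Suppose that the $x_{ij}$ are given as diagonal matrices, all conjugate under permutations, whose eigenvalues are $m$-th roots of unity, with every $m$-th root of unity occurring.

Step 1 can be carried out in $\GL_N$. So $E_0$ comes from a $\Gamma$-equivariant vector bundle $V_0$ of rank $N$, with local types \eqref{rhoij}. Enlarging $g$ at that stage, we may assume that the underlying module of $V_0$ is free.

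The torsor $E$ is a $\Gamma$-equivariant Azumaya algebra $\cE$ over $\wt R_g$. We have $H=\PGL_1(A)$, where $A:=\cE^\Gamma\otimes K$. The algebra $A$ remains a division algebra over $K_v$ for each $v$ in \eqref{monomial}. All the groups $\GL_r(A)$ are admissible, since $H$ is.

Let $\Delta:=\wt R'\rtimes\Gamma$ be the skew group ring. In a basis of $V_0$, each $\gamma\in\Gamma$ acts as $b_\gamma\circ\gamma$ for an invertible matrix $b_\gamma$. By \eqref{split}, the rule $\phi\gamma\mapsto\phi b_\gamma\gamma$ gives
\begin{equation*}
(\cE\rtimes\Gamma)\otimes_RR'\simeq\End(V_0\otimes\wt R'_g)\rtimes\Gamma\simeq M_N(\Delta_g).
\end{equation*}
Theorem \ref{gluing} yields a finite free $R$-algebra $\Lambda$ with
\begin{equation}\label{Lambda}
\Lambda_g=\cE\rtimes\Gamma,\qquad\Lambda\otimes_RR'=M_N(\Delta).
\end{equation}
It is Azumaya outside $D$. It contains $\wt R$, and $s_i\Lambda=\Lambda s_i$.

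Modules will be finitely generated left modules, with endomorphisms written on the right. For a $\Lambda$-module $M$, let $M'$ be the $\Delta$-module which corresponds to $M\otimes_RR'$ under Morita equivalence. It is a $\Gamma$-equivariant $\wt R'$-module. By faithful flatness and Maschke's theorem, $M$ is projective if and only if $M'$ is free over $\wt R'$. In that case $M'$ is a direct sum of modules $\wt R'\otimes\chi$, for characters $\chi$ of $\Gamma$. In particular every $\Lambda$-module has a finite projective resolution.

Let $\kappa$ be the residue field of $R$. Let $\chi_i$ be the character by which $\Gamma$ acts on $s_i$. The $\chi_i$ identify the character group $\Gamma^\vee$ with $(\ZZ/m)^n$. Define the {\em type}
\begin{equation}\label{type}
[M]:=\sum_k(-1)^k\big[\Tor_k^{\wt R'}(M',\kappa)\big]\in\ZZ[\Gamma^\vee].
\end{equation}
Its restriction to $\Gamma_{ij}:=\langle\gamma_i,\gamma_j\rangle$ will be called its $ij$-{\em marginal}. If $M'$ is free at the prime $(s_i,s_j)$, then localizing a resolution shows that this marginal is the representation of $\Gamma_{ij}$ on the fibre there.

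The quotient of $\Lambda$ by its radical is $M_N(\kappa[\Gamma])$. So the type of a projective module records its reduction modulo the radical, and hence determines the module up to isomorphism.

Let $P_0$ denote $\cE$, viewed as a $\Lambda_g$-module. It is projective, and $P_0'$ is the pull-back of $V_0^\vee$. Its generic fibre $P_K$ is the simple module of the central simple algebra $\Lambda_K$, and $\End(P_K)=A$. We note that
\begin{equation}\label{allmax}
\text{every maximal order of $M_r(A)$ is $\End_\Lambda(M)$ for a reflexive lattice $M\subset P_K^r$.}
\end{equation}
Indeed, for a maximal order $\Omega$ and any $R$-lattice $M_1\subset P_K^r$, the reflexive hull $M$ of $\Lambda M_1\Omega$ satisfies $\End_\Lambda(M)\supset\Omega$.

\begin{lem}\label{local}
Localize at $\zeta_i$ or at $\zeta_{ij}$.
\begin{enumerate}
\item Every reflexive $\Lambda$-module is a direct sum of modules $\mu P_0$, with $\mu$ a monomial in the $s_k$.
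\item If every character of the inertia group occurs in the fibre of $V_0$, then every reflexive $\Lambda$-module is a direct sum of copies of $P_0$. This is the case at $\zeta_i$.
\item At $\zeta_i$, the only $\Lambda$-lattices in $P_K$ are the $s_i^eP_0$, and $\End(P_0)$ is a maximal order.
\end{enumerate}
\end{lem}

\begin{proof}
In dimension at most two, reflexive $\Lambda$-modules are projective. Over the henselization of the local ring, $\End(P_0)$ is an order in a division algebra. So it has no non-trivial idempotents there, and it follows that $\End(P_0)$ is a local ring.

The sum of the $\mu P_0$, for $\mu$ with exponents less than $m$, is a projective generator, as one sees after base change to $R'$. Under the hypothesis of (2), $P_0$ alone is one. The Krull-Schmidt theorem gives (1) and (2).

At $\zeta_i$, any lattice $M\subset P_K$ is isomorphic to $P_0$, so it has a unique maximal submodule. This submodule is $s_iM$, because $\Lambda/s_i\Lambda$ is semisimple at $\zeta_i$. So the lattices are the $s_i^eP_0$. They all have the same endomorphism ring, which is maximal by \eqref{allmax}.
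\end{proof}

\subsubsection{Proof of Theorem \ref{arrays}: from orders to arrays}
Take $N=m^2$. With $\delta$ as in \eqref{clock}, put
\begin{equation*}
x_{ij}=\delta\otimes1,\qquad x_{ji}=1\otimes\delta\qquad(i<j).
\end{equation*}
Let $F_{ij}$ be generated by $\delta$ and the cyclic permutation matrix in each of the two tensor factors. The hypotheses of Theorem \ref{realize} and \S\ref{aux} hold. The fibre of $V_0$ above $\zeta_{ij}$ is the regular representation of $\Gamma_{ij}$.

We identify $\mathrm{OA}_r(n,m)$ with the set of $\rho\in\ZZ[\Gamma^\vee]$ whose coefficients are non-negative and all of whose marginals are $r$ times the regular representation.

Let $M\subset P_K^r$ be a reflexive lattice. By Lemma \ref{local}, $M\simeq P_0^r$ at each $\zeta_{ij}$ and each $\zeta_i$. So $\End(M)$ is a maximal order by Theorem \ref{ag}, and each marginal of $[M]$ is $r$ times the regular representation.

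If $M$ is projective, then $[M]\in\mathrm{OA}_r(n,m)$. Moreover $M'$ is then a direct sum of ideals $\mu\wt R'$ generated by monomials, so $\End(M)$ is a BT-order. Conversely, suppose that $\End(M)$ is a BT-order. Its idempotents split $M'\otimes_{R'}R^{sh}$ into reflexive modules of rank one over the regular local ring $\wt R\otimes_RR^{sh}$. These are free, so $M$ is projective.

By \eqref{allmax}, the maximal BT-orders are therefore exactly the $\End(M)$ with $M$ projective. Let $M_1,M_2$ be two projective lattices. We claim that their endomorphism rings are conjugate if and only if their types are translates of each other.

We have $\End(s_iM_1)=\End(M_1)$ and $[s_iM_1]=\chi_i[M_1]$. As the type determines a projective module, this gives one implication.

For the other, we may assume $\End(M_1)=\End(M_2)$. At $\zeta_i$ write $M_1=P_0^r$. Then $M_2$ is stable under the matrix units, so $M_2=s_i^{e_i}M_1$ there, by Lemma \ref{local} (3). At the other primes of height one $\Lambda$ is Azumaya, so $M_2$ is a scalar multiple of $M_1$. Since $R$ is factorial and the lattices are reflexive, $M_2=h\prod s_i^{e_i}M_1$ for some $h\in K^\times$. This proves the claim, and we get an injection from conjugacy classes of orders to translation classes of arrays.

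\subsubsection{Every array occurs}\label{allarrays}
Let $\mathcal L\subset\ZZ[\Gamma^\vee]$ be the group generated by the types of all $\Lambda$-modules. It is generated by the types of the projective ones.

For distinct $i,j,k$ and any $\chi$, the $\Delta$-module $\wt R'/(s_i,s_j,s_k)\otimes\chi$ is killed by $g$, by \eqref{triple}. Since $R'/g=R/g$, it comes from a $\Lambda$-module. The Koszul complex gives
\begin{equation}\label{koszul}
\chi(1-\chi_i)(1-\chi_j)(1-\chi_k)\in\mathcal L.
\end{equation}

Let $\mathfrak a_i$ be the augmentation ideal of the group ring of $\langle\chi_i\rangle$. Then
\begin{equation*}
\ZZ[\Gamma^\vee]=\bigoplus_{I\subset\{1,\dots,n\}}\ \bigotimes_{i\in I}\mathfrak a_i,
\end{equation*}
and the $ij$-marginal is the projection to the summands with $I\subset\{i,j\}$. So the elements \eqref{koszul} span the group of elements all of whose marginals vanish.

Let $\rho\in\mathrm{OA}_r(n,m)$. Any reflexive lattice $M\subset P_K^r$ has the same marginals as $\rho$. Hence $\rho-[M]\in\mathcal L$, and $\rho=[P_1]-[P_2]$ for projective modules $P_1,P_2$.

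As $\rho$ has non-negative coefficients, there is a surjection $P_1\to P_2$ modulo the radical. By projectivity and Nakayama's lemma it lifts to a split surjection $P_1\to P_2$. The kernel is projective of type $\rho$. The coefficients of $\rho$ add up to $rN$, so the generic fibre of this kernel is $P_K^r$. This completes the proof of Theorem \ref{arrays}. \qed

\section{A group with no smooth parahoric model}\label{lastsection}

We prove Theorem \ref{nosmooth}. Apply \S\ref{aux} with $n=4$, $N=m=5$ and
\begin{equation*}
x_{21}=x_{43}=\delta^2,\qquad x_{ij}=\delta\ \text{ otherwise}.
\end{equation*}
For each $F_{ij}$ take the group generated by $\delta$ and the cyclic permutation matrix.

At $\zeta_i$ the only parahoric model of $\GL_1(A)$ is the unit group of $\cE^\Gamma=\End(P_0)$, by Step 5 and anisotropy. This order is maximal by Lemma \ref{local}. The Lie algebra of a reductive model over a discrete valuation ring is an Azumaya order. So the Lie algebra of a smooth model as in Theorem \ref{nosmooth} would be a maximal order of $A$ which is {\em free} over $R$.

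Suppose that such an order exists. By \eqref{allmax} it is $\End(M)$, with $M\subset P_K$ reflexive. We work over $R'$ from now on, and put $\Omega:=\End_{\wt R'}(M')^\Gamma$. This is a free $R'$-module.

\subsubsection{Step 1: {\bf A Cohen-Macaulay quotient}}
Put $s:=s_1s_2s_3s_4$ and $J:=(s\End_{\wt R'}(M'))^\Gamma$. The reflexive module $\End_{\wt R'}(M')$ is its own dual for the trace form. The inverse different of $\wt R'/R'$ is generated by $s/t$. Taking invariants, we see that the $R'$-dual of $\Omega$ is $t^{-1}J$. So $J$ is free, and
\begin{equation*}
C:=\Omega/J
\end{equation*}
has projective dimension one. Thus $C$ is a Cohen-Macaulay module of dimension three.

\subsubsection{Step 2: {\bf Its description by a graph}}
By Lemma \ref{local} (1), the five characters of $\Gamma_{ij}$ on the fibre of $M'$ at $(s_i,s_j)$, $i<j$, form the graph of an affine bijection $\psi_{ij}\colon\FF_5\to\FF_5$. Its slope is $2$ for $ij=12$ and $ij=34$, and $1$ otherwise.

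Let $\mathcal K$ be the graph with the $20$ vertices $(i,u)$, $u\in\FF_5$, and the $30$ edges joining $(i,u)$ to $(j,\psi_{ij}(u))$. Consider
\begin{equation*}
C^0:=\bigoplus_{i,\,u}R'/(t_i)\ \xrightarrow{\ d\ }\ C^1:=\bigoplus_{i<j,\,u}R'/(t_i,t_j),\qquad(db)_{ij,u}=b_{j,\psi_{ij}(u)}-b_{i,u}.
\end{equation*}

The fibre of $M'$ at $(s_i)$ is the sum of five eigenlines of $\gamma_i$. An element of $\Omega$ acts on each of them by a scalar. This scalar is $\Gamma$-invariant and integral over $R'/(t_i)$, so it lies in $R'/(t_i)$. We obtain a map $\Omega\to C^0$ with kernel $J$, that is, an injection $C\to C^0$.

At a point of $D$ of codimension at most two in $\Spec R'$, the module $M'$ is a sum of five equivariant line bundles. For each branch $D_i$ through the point, their characters on $\gamma_i$ are distinct. So the off-diagonal entries of $\Omega$ lie in $J$, and $C=(R'/t)^5=\ker d$ at this point.

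It follows that $C\subset\ker d$, with a quotient supported in codimension at least three. At a generic point of that support, $C$ would have depth $\ge2$ and $\ker d\subset C^0$ would have depth $\ge1$. The quotient would then have positive depth and finite length, which is impossible. So $C=\ker d$.

At the closed point, $C$ and $C^0$ have depth three, and $C^1$ has depth two. Hence $C^0/C$ has depth $\ge2$, and
\begin{equation}\label{depth}
\mathrm{depth}(\coker d)\ge1.
\end{equation}

\subsubsection{Step 3: {\bf The contradiction}}
We have $\dim H^1(\mathcal K,\CC)\ge30-20+1=11$. Let $\mathcal K_l$ be the subgraph obtained by deleting the vertices $(l,u)$. It is a five-sheeted cover of a triangle. This triangle contains exactly one of the sides $12$ and $34$, so the monodromy is an affine map of slope $2^{\pm1}$. Such a map has two orbits on $\FF_5$. Hence $\dim H^1(\mathcal K_l,\CC)=2$.

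Since $11>4\cdot2$, there is a $1$-cochain $c$ on $\mathcal K$ which is not a coboundary, but which is the coboundary of some $b_l$ on each $\mathcal K_l$. View $c$ as an element of $C^1$. Reducing modulo the maximal ideal shows that $c\notin d(C^0)$.

On the other hand, extend $b_l$ by zero. Then $t_lc=d(t_lb_l)$, because $t_l$ kills the components indexed by the edges outside $\mathcal K_l$. So the class of $c$ in $\coker d$ is non-zero and is killed by the maximal ideal $(t_1,\dots,t_4)$. This contradicts \eqref{depth}, and Theorem \ref{nosmooth} follows. \qed

\appendix
\section{Results quoted from the literature}

\begin{thm}[{\cite[\S 3.2, \S 7.4]{bt1}, \cite[\S 5.1]{bt2}, \cite[\S 2.3, \S 2.6, \S 3.6]{ti}}]\label{btfacts}
Let $L$ be a henselian discretely valued field of residue characteristic zero, with maximal unramified extension $\breve L$ and valuation ring $\breve\cO\subset\breve L$.
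\begin{enumerate}
\item Let $H$ be a semisimple $L$-group split by $\breve L$. Every non-empty closed convex Galois-stable subset of the building of $H_{\breve L}$ contains a Galois-fixed point. If $H$ is anisotropic, the building has only one such point.
\item Let $G$ be split semisimple. The fixed points of a bounded subgroup of $G(\breve L)$ form a non-empty closed convex set. For $T(\breve\cO)$ this set is $\cA_T$. Two points of $\cA_T$ which are conjugate under $G(\breve L)$ are conjugate under the normalizer of $T$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[\S 7.6]{blr}, \cite[\S 3]{ed}}]\label{edix}
Let $\wt V\to V$ be a finite locally free morphism of $\CC$-schemes, and let a finite group $\Gamma$ act on $\wt V$ over $V$. If $\mathcal Q$ is a smooth affine $\wt V$-scheme with a compatible action, then $(\Res_{\wt V/V}\mathcal Q)^\Gamma$ is smooth and affine over $V$.
\end{thm}

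\begin{thm}[{\cite[Appendix]{ry}}]\label{goingdown}
\leavevmode
\begin{enumerate}
\item (Lang-Nishimura) If a proper morphism to a regular integral scheme has a rational section, then each of its fibres has a rational point.
\item (Koll\'ar-Szab\'o) Over an algebraically closed field of characteristic zero, let $V\dashrightarrow V'$ be a rational map which is equivariant for a finite abelian group. If $V$ has a smooth fixed point and $V'$ is proper, then $V'$ has a fixed point.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Tag 05ES]{st}}]\label{gluing}
Let $B\to B'$ be a flat ring map and let $g\in B$ satisfy $B/g=B'/g$. Then $B$-modules are equivalent to triples consisting of a $B_g$-module, a $B'$-module and an isomorphism between them over $B'_g$. The equivalence respects tensor products, so it applies to algebras and to affine group schemes.
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{ag}}]\label{ag}
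An order in a central simple algebra over a normal noetherian domain is maximal if and only if it is reflexive and is maximal at every prime of height one.
\end{thm}

\section*{Index of Notations}
\small
\begin{center}
\begin{tabular}{ll}
\hline
{\tt Notation} & {\tt Occurrence}\\
\hline
$R,K,X,D,t,\zeta_i,\zeta_{ij},\mathrm{OA}_r(n,m)$ & \S\ref{intro}\\
$S,\wt S,s_i,\xi,\Gamma,\gamma_i$ & \S\ref{kummer}\\
$\tau,\ \tau_v(H),\ v_{ij}^{a,b}$ & \eqref{trace}, \eqref{tauv}, \eqref{monomial}\\
$G^+,x_{ij},F_{ij},\eta_{ij}$ & \S\ref{construction}\\
$E_0,\lambda_{ij},\rho_{ij},g$ & \S\ref{step1}\\
$R'$ & \S\ref{step4}\\
$\delta$ & \eqref{clock}\\
$V_0,\cE,\Lambda,P_0,M',[M],\chi_i$ & \S\ref{aux}\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{BLR90}

\bibitem[AW14]{aw1} B.~Antieau and B.~Williams, \emph{Unramified division algebras do not always contain Azumaya maximal orders}, Invent. Math. \textbf{197} (2014), 47--56.

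\bibitem[AW15]{aw2} B.~Antieau and B.~Williams, \emph{Topology and purity for torsors}, Doc. Math. \textbf{20} (2015), 333--355.

\bibitem[AG60]{ag} M.~Auslander and O.~Goldman, \emph{Maximal orders}, Trans. Amer. Math. Soc. \textbf{97} (1960), 1--24.

\bibitem[BP24]{bp} V.~Balaji and Y.~Pandey, \emph{On Bruhat-Tits theory over a higher dimensional base}, \'Epijournal G\'eom. Alg\'ebrique \textbf{8} (2024), Article 14.

\bibitem[BP26]{bp2} V.~Balaji and Y.~Pandey, \emph{Bruhat-Tits group schemes over higher dimensional base-II}, arXiv:2603.05106.

\bibitem[BS15]{bs} V.~Balaji and C.~S.~Seshadri, \emph{Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface}, J. Algebraic Geom. \textbf{24} (2015), 1--49.

\bibitem[BLR90]{blr} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron Models}, Springer, 1990.

\bibitem[BT72]{bt1} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local. I}, Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

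\bibitem[BT84a]{bt2} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local. II}, Publ. Math. IH\'ES \textbf{60} (1984).

\bibitem[BT84b]{bt3} F.~Bruhat and J.~Tits, \emph{Sch\'emas en groupes et immeubles des groupes classiques sur un corps local}, Bull. Soc. Math. France \textbf{112} (1984), 259--301.

\bibitem[CI26]{ci} D.~Chan and C.~Ingalls, \emph{Some terminal orders on 3-folds}, arXiv:2607.02950.

\bibitem[CTS79]{cts} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{Fibr\'es quadratiques et composantes connexes r\'eelles}, Math. Ann. \textbf{244} (1979), 105--134.

\bibitem[Ed92]{ed} B.~Edixhoven, \emph{N\'eron models and tame ramification}, Compositio Math. \textbf{81} (1992), 291--306.

\bibitem[El73]{el} R.~Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. \textbf{6} (1973), 553--603.

\bibitem[Gi24]{gi} P.~Gille, \emph{Loop torsors and Abhyankar's lemma}, arXiv:2406.16435.

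\bibitem[GP23]{gp} P.~Gille and R.~Parimala, \emph{A local-global principle for twisted flag varieties}, arXiv:2301.07572.

\bibitem[HSS99]{hss} A.~S.~Hedayat, N.~J.~A.~Sloane and J.~Stufken, \emph{Orthogonal Arrays: Theory and Applications}, Springer, 1999.

\bibitem[Lo19]{lo} J.~Louren\c{c}o, \emph{Grassmanniennes affines tordues sur les entiers}, arXiv:1912.11918.

\bibitem[Me26]{me} S.~Mehidi, \emph{A higher-dimensional valuative criterion for proper tame stacks via log geometry}, arXiv:2612.43076.

\bibitem[PZ13]{pz} G.~Pappas and X.~Zhu, \emph{Local models of Shimura varieties and a conjecture of Kottwitz}, Invent. Math. \textbf{194} (2013), 147--254.

\bibitem[RY00]{ry} Z.~Reichstein and B.~Youssin, \emph{Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by J.~Koll\'ar and E.~Szab\'o, Canad. J. Math. \textbf{52} (2000), 1018--1056.

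\bibitem[Re76]{re} G.~A.~Reisner, \emph{Cohen-Macaulay quotients of polynomial rings}, Adv. Math. \textbf{21} (1976), 30--49.

\bibitem[Sa07]{sa} D.~J.~Saltman, \emph{Cyclic algebras over $p$-adic curves}, J. Algebra \textbf{314} (2007), 817--843.

\bibitem[St]{st} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Ti79]{ti} J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. \textbf{33}, Part 1 (1979), 29--69.

\end{thebibliography}
\end{document}
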